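\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Put}{\mathrm{Put}}

\begin{document}

\title{Strict local martingales via $h$-transforms:\\
an exact criterion and the attainable marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pal and Protter gave sufficient conditions for a ratio $f/h$ of two
martingales to be a strict local martingale under the measure with
density $h$. We replace these by a necessary and sufficient condition,
with no assumption on signs, and show that the ratios are exactly the
local martingales which are bounded in $L^1$ on finite horizons. Our
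main theorem then characterizes the families of marginal laws, together
with the defaults, that such a ratio can have, both with continuous
paths and with jumps. Every admissible family is attained by a strong
Markov process. This extends the existence theorems of Kellerer and
Lowther beyond the convex order, and it contains an exact criterion for
the existence of a continuous martingale with given marginals. As an
application we describe all put price surfaces, and all continuous
at-the-money call price curves, of continuous models with bubbles.
\end{abstract}

\section{Introduction}

A local martingale is called strict when it is not a martingale. Pal and
Protter \cite{PP}, building on Delbaen and Schachermayer \cite{DS}, gave
a general recipe for producing one. Let $P$ have a continuous density
process $h$ with respect to $Q$, let $\tau_0$ be the first zero of $h$,
and let $f$ be a continuous $Q$-martingale. Their main result
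\cite[Proposition 1]{PP} states that $N=f/h$ is a strict local
martingale under $P$ in two situations: when $f$ is uniformly integrable
with nonzero mean and $\tau_0$ is $Q$-a.s.\ finite, and when $f$ is
nonnegative and can outlive $h$. Their converse represents a positive
strict local martingale as $1/h$. They also show, through examples, that
$t\mapsto E(N_t-K)^+$ can decrease or oscillate. Three questions remain.
Exactly when is $f/h$ strict? Which processes have this form? And how
can the law of $N_t$ move with $t$?

For nonnegative processes the first two questions are well understood,
also in the presence of jumps. See Kardaras, Kreher and Nikeghbali
\cite{KKN}, Carr, Fisher and Ruf \cite{CFR}, Perkowski and Ruf
\cite{PR}, and, for Markov chains, Goodman \cite{Go}. Propositions
\ref{criterion} and \ref{converse} below answer them for processes of
arbitrary sign and dimension. Both are short, and both adapt classical
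arguments.

The third question is the substance of this paper. Let $\mu_t$ be the law
of a real $N_t$, and let $\lambda(t)=E^Q[\,|f_{\tau_0-}|;\tau_0\le t]$ be
the part of $f$ that has become invisible to $P$ by time $t$. Put
\[
U(t,x)=\int|y-x|\,\mu_t(dy)+\lambda(t).
\]
Theorem \ref{main} states that a pair $(\mu,\lambda)$ comes from
continuous $f$ and $h$ if and only if, for each $x$, the function
$U(\cdot,x)$ is continuous, nondecreasing, and \emph{grows only while $x$
lies in the support of $\mu_t$}. A companion criterion covers processes
with jumps. No density, smoothness or connectedness of the supports is
assumed, and $N$ can always be chosen strong Markov.

The closest earlier results concern true martingales, that is,
$\lambda=0$. Kellerer \cite{Ke} proved that marginals increasing in the
convex order are those of a Markov martingale. Lowther \cite{L1,L2}
proved that weakly continuous such marginals are fitted by a unique
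almost-continuous strong Markov martingale, which is continuous when the
supports are intervals; see also the survey \cite{BPS}. For nonnegative
strict local martingales, Ekstr\"om and Tysk \cite{ET} studied Dupire's
equation in local volatility models, and Cox, Hou and Ob\l\'oj \cite{CHO}
studied put prices at finitely many maturities. We know of no earlier
characterization of the marginals of strict local martingales, even
positive ones. To our knowledge the exact criterion for continuous paths
is new for true martingales as well.

The proof combines several known ideas. We embed the marginals in
Brownian motion by the balayage of Chacon and Walsh \cite{CW}. A
constant added to a potential corresponds to a non-minimal embedding, as
in Monroe \cite{Mo} and Cox \cite{Cox}. Weak limits of a continuum of
stopping times appear in \cite{KTT}. Lipschitz kernels go back to
Kellerer (see also \cite{BHS}), and the principle that monotone Markov
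processes do not jump across the supports of their marginals is
Lowther's \cite{L2}. The difficulty here is that the approximating
martingales are not uniformly integrable, so that their limit need not be
a local martingale at all. Two estimates deal with this. A second moment
bound on local times keeps $\lambda$ from being lost in the limit, and a
crossing bound controls the Brownian path inside the jumps of the time
change.

Theorem \ref{main} is one-dimensional, and it is an existence theorem. We
do not prove that the strong Markov solution is unique.

\section{An exact criterion for strictness}

Filtrations are right-continuous and processes are almost surely
c\`adl\`ag. Let $\cL$ be the class of $\rr^d$-valued local martingales
$N$ such that $\sup_{\tau\le t}E|N_\tau|<\infty$ for every $t$, the
supremum being over stopping times. Borrowing a term from Elworthy, Li and
Yor \cite{ELY}, we call
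\[
\lambda_N(t)=\sup_{\tau\le t}E|N_\tau|-E|N_t|
\]
the \emph{default} of $N$. If $\rho_k\uparrow\infty$ and each $N^{\rho_k}$
is a martingale, then Fatou's lemma and optional sampling give
\begin{equation}\label{sup}
\sup_{\tau\le t}E|N_\tau|=\lim_{k}E|N_{t\wedge\rho_k}|.
\end{equation}
By Scheff\'e's lemma, $N\in\cL$ is therefore a martingale if and only if
$\lambda_N\equiv0$. For $N\in\cL$ one can take $\rho_k$ to be
$\kappa_k=\inf\{t:|N_t|>k\}$, since
$\sup_{s\le t}|N_{s\wedge\kappa_k}|\le k+|N_{t\wedge\kappa_k}|$ is
integrable. Hence $N$ is a local martingale in its own filtration, and
$\lambda_N$ depends only on its law. A nonnegative local martingale with
$EN_0<\infty$ belongs to $\cL$, with $\lambda_N(t)=EN_0-EN_t$.

Now let $P\ll Q$ on every $\cF_t$, with density $h_t$, and let
$\tau_0=\inf\{t:h_t=0\}$. We assume that, $Q$-a.s., $h_0>0$ (this is
implicit in \cite{PP}) and $h_{\tau_0-}=0$ on $\{\tau_0<\infty\}$. If $f$
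is an $\rr^d$-valued $Q$-martingale, we call the process $N=f/h$ under
$P$ an \emph{$h$-transform}. We call it a \emph{continuous $h$-transform}
if $f$ and $h$ are continuous.

\begin{prop}\label{criterion}
Every $h$-transform $N=f/h$ belongs to $\cL$, and
\begin{equation}\label{default}
\lambda_N(t)=E^Q\left[\,|f_{\tau_0-}|;\ \tau_0\le t\right].
\end{equation}
In particular $N$ is strict if and only if
$Q(\tau_0<\infty,\ f_{\tau_0-}\ne0)>0$.
\end{prop}

\begin{proof}
Let $\rho_k=k\wedge\inf\{t:h_t<1/k\}$. A nonnegative martingale stays at
zero once it or its left limit vanishes. So our assumptions give
$\rho_k<\tau_0$ and $\rho_k\uparrow\tau_0$ under $Q$. Since
$P(\tau_0\le t)=E^Q[h_t;\tau_0\le t]=0$, we have $\rho_k\uparrow\infty$
under $P$. For any stopping time $\tau$,
\[
E^P|N_{\tau\wedge\rho_k}|=E^Q|f_{\tau\wedge\rho_k}|<\infty,\qquad
E^PN_{\tau\wedge\rho_k}=E^Qf_{\tau\wedge\rho_k}=E^Qf_0,
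\]
so $N^{\rho_k}$ is a $P$-martingale. The variables
$f_{t\wedge\rho_k}=E^Q[f_t\mid\cF_{t\wedge\rho_k}]$ are uniformly
integrable, and they converge to
$f_t1_{\{t<\tau_0\}}+f_{\tau_0-}1_{\{\tau_0\le t\}}$. As
$E^P|N_t|=E^Q[|f_t|;t<\tau_0]$, formula \eqref{default} follows from
\eqref{sup}.
\end{proof}

Each of the two conditions of \cite{PP} forces $f_{\tau_0}\neq0$ with
positive probability. For nonnegative $f$ the criterion is essentially
contained in \cite{PP} and \cite[Section 2]{CFR}.

\bigskip
\noindent\textbf{Example 1.} Under $Q$ let $(W^1,W^2)$ be a planar
Brownian motion from $(1,0)$. Let $h$ be $W^1$ stopped at zero, and let
$f=W^2$. Under $P$, the ratio $N$ is a Brownian motion divided by an
independent BES(3) process. Its mean is identically zero, and neither
condition of \cite{PP} applies. It is strict, with default
$\sqrt{2/\pi}\,E^Q[\sqrt{\tau_0};\tau_0\le t]$.

\section{A converse without sign restrictions}

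The next result shows that $\cL$ is the exact range of the construction.
We use F\"ollmer's measure \cite{Fo}, as do \cite{DS,PP,KKN,CFR}. Since
$N$ cannot itself serve as a density, we use the local martingale in the
multiplicative decomposition of $1+|N|$.

\begin{prop}\label{converse}
Every $N\in\cL$ has the law of an $h$-transform. If $N$ is continuous, it
has the law of a continuous $h$-transform.
\end{prop}

\begin{proof}
The process $S=1+|N|$ is locally a submartingale. Write $S=S_0+M+A$, with
$M$ a local martingale and $A$ predictable and increasing. Let $D$ solve
$dD=D_-\,dA/S_-$ with $D_0=S_0$. Then $D\ge1$ is predictable and
increasing, and it is continuous when $N$ is. We have
$d(1/D)=-dA/(S_-D)$, so
\[
d(S/D)=D^{-1}dS+S_-\,d(1/D)=D^{-1}dM .
\]
Thus $Z=S/D$ is a strictly positive local martingale with $Z_0=1$. Put
$Y=(N/Z,1/Z)$ and note that $|Y|\le S/Z=D$.

Choose bounded stopping times $\rho_k\uparrow\infty$ reducing both $N$ and
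$Z$, and let $dQ_k=Z_{\rho_k}dP$. Then $Y^{\rho_k}$ is a
$Q_k$-martingale, and
\begin{equation}\label{hone}
E^{Q_k}\sup_{s\le t}|Y_{s\wedge\rho_k}|\le E^{Q_k}D_{t\wedge\rho_k}
=E^PS_{t\wedge\rho_k}\le1+\sup_{\tau\le t}E^P|N_\tau|.
\end{equation}
The variables $\xi_k=(\rho_k,Y^{\rho_k})$ take values in a Polish space,
and the laws of $(\xi_1,\dots,\xi_k)$ under $Q_k$ are consistent.
Kolmogorov's theorem extends them to a measure $Q$ on the countable
product. Let $P'$ be the law of the whole sequence $(\xi_k)$ under $P$.
Denote the coordinates by $(r_k,Y^k)$, and let $(\cF^0_t)$ be the raw
filtration generated by all the processes $Y^k$ and
$1_{\{r_k\le\cdot\}}$. We work with $(\cF^0_{t+})$.

For $k\le m$ the process $Y^{\rho_k}$ is a $Q_m$-martingale. Hence each
$Y^k$ is a $Q$-martingale, and $Y^k$ equals $Y^m$ stopped at $r_k$. For
fixed $t$, the sequence $(Y^k_t)_k$ is then a martingale in $k$. By
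\eqref{hone} and monotone convergence it is dominated by an integrable
variable, so it converges a.s.\ and in $L^1(Q)$. By Doob's inequality, a
subsequence of $Y^k$ converges a.s., locally uniformly in time, to a
$Q$-martingale $(f,h)$. This limit equals $Y^k$ on $[0,r_k]$, and it is
continuous if $N$ is.

If $G\in\cF^0_t$ depends on finitely many coordinates, the definition of
$Q$ gives
\[
P'(G\cap\{r_k>t\})=E^Q[h_t;\,G\cap\{r_k>t\}].
\]
This extends to all $G\in\cF^0_t$. Letting $k\to\infty$ and writing
$r_\infty=\lim r_k$, we get $P'(G)=E^Q[h_t;G\cap\{r_\infty>t\}]$. Take
$G$ to be the whole space. Since $E^Qh_t=1$, we find that $h_t=0$ on
$\{r_\infty\le t\}$. So $h_t$ is the density of $P'$ on $\cF^0_t$, and
by right-continuity on $\cF^0_{t+}$.

Finally $h_0=1$ and $h>0$ on each $[0,r_k]$, so that
$r_k<\tau_0=r_\infty$. On $\{\tau_0\le t\}$ we have
$h_{\tau_0-}=\lim_kh_{t\wedge r_k}=h_t=0$. Under $P'$ the ratio $f/h$ has
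the law of $N$.
\end{proof}

\section{The marginal laws of $h$-transforms}

From now on $d=1$. Let $(\mu_t)_{t\ge0}$ be probability measures on $\rr$
with finite first moments, and let $\lambda$ be a real function with
$\lambda(0)=0$. Write $\Sigma_t$ for the support of $\mu_t$ and $I_t$ for
the convex hull of $\Sigma_t$. Both sets are closed. As before,
\[
U(t,x)=\int|y-x|\,\mu_t(dy)+\lambda(t).
\]
When $U(\cdot,x)$ is nondecreasing and right-continuous, $d_tU(t,x)$
denotes its Stieltjes measure on $(0,\infty)$.

\begin{thm}\label{main}
\textup{(a)} There is a continuous $h$-transform with marginals $(\mu_t)$
and default $\lambda$ if and only if
\begin{enumerate}
\item[\textup{(A1)}] $U(\cdot,x)$ is nondecreasing and continuous for
every $x$;
\item[\textup{(A2)}] $d_tU(t,x)$ is carried by $\{t:x\in\Sigma_t\}$ for
every $x$.
\end{enumerate}
\textup{(b)} There is an $h$-transform with marginals $(\mu_t)$ and
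default $\lambda$ if and only if
\begin{enumerate}
\item[\textup{(B1)}] $U(\cdot,x)$ is nondecreasing and right-continuous
for every $x$;
\item[\textup{(B2)}] $d_tU(t,x)$ is carried by $\{t:x\in I_t\}$ for every
$x$;
\item[\textup{(B3)}] $U(t,x)-U(t-,x)\to0$ as $|x|\to\infty$, for every
$t>0$.
\end{enumerate}
In both cases the $h$-transform can be chosen strong Markov in its own
filtration. It is strict if and only if $\lambda\not\equiv0$.
\end{thm}

By Propositions \ref{criterion} and \ref{converse}, one may read ``member
of $\cL$'' for ``$h$-transform'' throughout, and we prove the theorem in
that form. Strong Markov is meant as in \cite{L2}: for each bounded Borel
$g$ and each $t$ there is a Borel $\gamma$ with
$E[g(N_{\tau+t})\mid\cF_\tau]=\gamma(\tau,N_\tau)$ for all finite
stopping times $\tau$.

Pointwise convergence of convex functions implies convergence of their
derivatives at points of differentiability. So (B1) makes
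$t\mapsto\mu_t$ weakly right-continuous. Then $t\mapsto\mu_t(O)$ is Borel
for open $O$, and the sets $\{(t,x):x\in\Sigma_t\}$ and
$\{(t,x):x\in I_t\}$ are Borel. Since $U$ is $1$-Lipschitz in $x$, (B1)
also implies that
\[
\cJ=\{t>0:U(t-,\cdot)\ne U(t,\cdot)\}
\]
is countable.

\subsection{Necessity}

The first assertion of the following lemma is Lowther's observation on
marginal supports; see \cite{L2} and the references there.

\begin{lemma}\label{support}
Let $N\in\cL$ have marginals $(\mu_t)$. Almost surely, $N_t\in\Sigma_t$
for all $t\ge0$, and $N_{t-}\in I_t$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $O$ be an open interval with rational or infinite endpoints, and let
$\mathcal Z=\{t:\mu_t(O)=0\}$. Like any subset of the line, $\mathcal Z$
has a countable subset such that every other point of $\mathcal Z$ is a
decreasing limit of its points. By right-continuity, a.s.\ $N_t\notin O$
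for all $t\in\mathcal Z$. This proves the first assertion.

Now let $O$ be a half-line. Then $N_{t-}\notin O$ at each
$t\in\mathcal Z$ which is a limit from the left of points of
$\mathcal Z$. Only countably many other $t>0$ lie in $\mathcal Z$. At
each of them $N_{t-}$ is integrable by Fatou's lemma, and
$N_{t-}=E[N_t\mid\cF_{t-}]$, as one sees on the events
$\{\kappa_k\ge t\}\in\cF_{t-}$. So $N_{t-}\notin O$ a.s.\ there too.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{main}]
Let $N\in\cL$ have marginals $(\mu_t)$ and default $\lambda$. The
Meyer--Tanaka formula \cite[Section IV.7]{Pr} reads
\[
|N_t-x|=|N_0-x|+\int_0^t\operatorname{sgn}(N_{s-}-x)\,dN_s+\Lambda^x_t .
\]
Here $\Lambda^x$ is increasing and right-continuous,
$\Delta\Lambda^x\le2|\Delta N|$, and $d\Lambda^x$ is carried by the times
$s$ at which $x$ lies in the closed interval between $N_{s-}$ and $N_s$.
Stopped at $t\wedge\kappa_k$, the process $N$ has an integrable supremum,
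so by Davis' inequality the stochastic integral has mean zero. The
function $|y-x|-|y|$ is bounded in $y$, so \eqref{sup} gives
$E|N_{t\wedge\kappa_k}-x|\to U(t,x)$. Hence
\[
U(t,x)=U(0,x)+E\Lambda^x_t .
\]
This proves (B1), and (A1) when $N$ is continuous. By Lemma
\ref{support}, $d\Lambda^x$ is carried by $\{t:x\in I_t\}$, and by
$\{t:x\in\Sigma_t\}$ when $N$ is continuous. Taking expectations gives
(B2) and (A2). Finally,
\[
U(t,x)-U(t-,x)\le2E\left[\,|\Delta N_t|;\ |N_t|\vee|N_{t-}|\ge|x|\,\right],
\]
and (B3) follows by dominated convergence.
\end{proof}

\subsection{An embedding in Brownian motion}

In this subsection we assume only (B1). The local times $L^x$ of a
Brownian motion $B$ are normalized so that $|B-x|-L^x$ is a martingale.

\begin{lemma}\label{embed}
On some space with a filtration $(\cG_r)$ satisfying the usual
conditions, there are a Brownian motion $B$ with $B_0\sim\mu_0$ and finite
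stopping times $T_t$, nondecreasing and right-continuous in $t$, such
that $T_0=0$ and, for all $t$ and $x$,
\begin{equation}\label{lt}
B_{T_t}\sim\mu_t,\qquad EL^x_{T_t}=U(t,x)-U(0,x).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Finite schemes.} Enumerate the affine functions that have rational
coefficients and slope in $(-1,1)$. Each $U(t,\cdot)$ is convex,
$1$-Lipschitz and within bounded distance of $|x|$, so it is the supremum
of those that lie below it. Put
$t(\ell)=\inf\{t:\ell\le U(t,\cdot)\}$. By (B1), $t(\ell)\le t$ if and
only if $\ell\le U(t,\cdot)$.

Fix $n$. Among the first $n$ functions keep those with $t(\ell)<\infty$,
and list them as $\ell_1,\ell_2,\dots$ in order of increasing $t(\ell)$.
Let $j(t)$ be the number of them with $t(\ell)\le t$. Starting from
$V_0=U(0,\cdot)$ and $\sigma_0=0$, define
\[
V_i=V_{i-1}\vee\ell_i,\qquad O_i=\{\ell_i>V_{i-1}\},\qquad
\sigma_i=\inf\{r\ge\sigma_{i-1}:B_r\notin O_i\},
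\]
where $B$ is a Brownian motion with $B_0\sim\mu_0$. Each $O_i$ is a
bounded open interval, possibly empty. The transition operator $\Pi_i$ of
the $i$th step replaces a function on $O_i$ by its linear interpolation.
It preserves upper and lower bounds and Lipschitz constants. If $\nu_i$
is the law of $B_{\sigma_i}$, then
\[
\int|y-x|\,\nu_i(dy)=V_i(x).
\]
Indeed, the $i$th step leaves the left side unchanged for $x\notin O_i$
and makes it affine on $O_i$.

Put $T^n_t=\sigma_{j(t)}$ and $U^n(t,\cdot)=V_{j(t)}$. Then $T^n_0=0$ and
$U^n\uparrow U$. So the law of $B_{T^n_t}$ converges weakly to $\mu_t$,
and Tanaka's formula gives $EL^x_{T^n_t}=U^n(t,x)-U(0,x)$.

\emph{A second moment bound.} Fix $t$ and $x$, and write $j=j(t)$. For
$i<j$ the function $G_i=\Pi_{i+1}\cdots\Pi_j|\cdot-x|$ is $1$-Lipschitz.
At any stopping time $\tau$, on $\{\sigma_i\le\tau<\sigma_{i+1}\}$, the
conditional expectation of $L^x_{\sigma_j}-L^x_\tau$ equals
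\[
G_i(B_\tau)-|B_\tau-x|\le G_i(x)\le\int\big(G_i(y)+|y-x|\big)\nu_i(dy)
=V_j(x)+V_i(x)\le2U(t,x).
\]
Taking the optional projection of the integrand, we obtain
\begin{equation}\label{ltwo}
E\big(L^x_{T^n_t}\big)^2
=2E\int_0^{\sigma_j}(L^x_{\sigma_j}-L^x_r)\,dL^x_r\le4U(t,x)^2 .
\end{equation}

\emph{The limit.} We have
$P(T^n_t>r)\le P(L^0_r\le c)+U(t,0)/c$ for every $c>0$, and
$L^0_\infty=\infty$. So $(T^n_t)_n$ is tight. Let $\mathbb D$ be the set
of nonnegative dyadic rationals. Along a subsequence, which we fix from
now on,
\begin{equation}\label{weak}
\big(B,(T^n_q)_{q\in\mathbb D}\big)\Longrightarrow
\big(B,(T_q)_{q\in\mathbb D}\big)
\quad\text{in }C[0,\infty)\times[0,\infty)^{\mathbb D}.
\end{equation}
The independence of $B_{r+\cdot}-B_r$ from
$(B_{\cdot\wedge r},(T^n_q\wedge r)_q)$ passes to the limit. Hence $B$ is
a Brownian motion, and the $T_q$ are stopping times, in the usual
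augmentation $(\cG_r)$ of
$\sigma(B_{\cdot\wedge r},(T_q\wedge r)_q)$. By continuity of the
evaluation map, $B_{T_q}\sim\mu_q$.

Let $\phi$ be continuous with compact support. Then
$\int_0^{T^n_q}\phi(B_r)dr=\int\phi(x)L^x_{T^n_q}dx$ is a continuous
functional of $(B,T^n_q)$. It is bounded in $L^2$, by \eqref{ltwo} and
Minkowski's inequality. Its mean therefore converges, and we get
$EL^x_{T_q}=U(q,x)-U(0,x)$ for almost every $x$. The left side is the
increasing limit of the $2$-Lipschitz functions
$E|B_{T_q\wedge m}-x|-E|B_0-x|$, so the identity holds for every $x$.

Define $T_t=\inf\{T_q:q\in\mathbb D,\ q>t\}$. Right-continuity and
dominated convergence give \eqref{lt} for all $t$. At dyadic times the
new and old variables are ordered and have the same expected local times.
By the occupation formula they agree a.s.
\end{proof}

Let $R_t=\{B_r:T_{t-}\le r\le T_t\}$ be the interval visited by $B$
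during the jump of $T$ at time $t$.

\begin{lemma}\label{cross}
Almost surely, for every $t>0$ with $t\notin\cJ$, the interior of $R_t$
does not meet $\Sigma_t$.
\end{lemma}

\begin{proof}
Fix rationals $a$ and $\delta>0$, and put $b=a+2\delta$. For dyadic $p<q$
let
\[
\theta(p,q)=\frac{U(q,b)-U(p,b)}{U(p,a)-2U(q,a+\delta)+U(p,b)},
\]
with $\theta=\infty$ if the denominator is not positive. Define $\theta_n$
in the same way from $U^n$. Suppose $\theta(p,q)<\infty$, so that
$\theta_n(p,q)\to\theta(p,q)$.

Consider the $n$th scheme, and let $j(p)\le i\le j=j(q)$. Start a
Brownian motion at $y$ and run it through the successive exits from
$O_{i+1},\dots,O_j$. Let $\pi_i(y)$ be the probability that it visits
$[b+\delta,\infty)$ on the way. Then $\pi_j=1_{[b+\delta,\infty)}$, and
$\pi_{i-1}$ is obtained from $\pi_i$ by linear interpolation across
$O_i\cap(-\infty,b+\delta)$. So every $\pi_i$ is nondecreasing. Optional
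stopping of the submartingale $(B-b)^+$ gives
\[
\big(\Pi_{i+1}\cdots\Pi_j(\cdot-b)^+\big)(y)-(y-b)^+
\ge\delta\,\pi_i(y)1_{\{y\le b\}} .
\]
Integrate against $\nu_i$. Since $\nu_i$ and $\nu_j$ have the same mean,
\[
V_j(b)-V_i(b)\ge2\delta\,\nu_i([a,b])\,\pi_i(a)
\ge\big(V_i(a)-2V_i(a+\delta)+V_i(b)\big)\pi_i(a).
\]
The last step holds because $|y-a|-2|y-a-\delta|+|y-b|$ is at most
$2\delta$ and vanishes outside $(a,b)$. As
$U^n(p,\cdot)\le V_i\le U^n(q,\cdot)$, we conclude that
$\pi_i(a)\le\theta_n(p,q)$.

Choose a countable dense set of times in $(0,\infty)$ containing no atom
of any $T_q$, $q\in\mathbb D$, and take $r<r'$ in it. Let
\[
\mathcal E(p,q)=\{T_p<r<r'<T_q,\ B_r<a,\ B_{r'}>b+\delta\}.
\]
In the $n$th scheme, apply the Markov property at time $r$ on each event
$\{\sigma_i\le r<\sigma_{i+1}\}$, $j(p)\le i<j$, and use
$\pi_i(B_r)\le\pi_i(a)$. The event corresponding to $\mathcal E(p,q)$ then
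has probability at most $\theta_n(p,q)P(T^n_p\le r\le T^n_q)$. The first
of these events is open and the second is closed, so \eqref{weak} yields
\[
P(\mathcal E(p,q))\le\theta(p,q)\,P(T_p<r\le T_q).
\]
Fix $\varepsilon>0$. Let $\mathcal E_m$ be the union of the events
$\mathcal E(p,q)$ over the dyadic intervals $(p,q]$ of generation $m$ with
$\theta(p,q)\le\varepsilon$. The events $\{T_p<r\le T_q\}$ of one
generation are disjoint, so $P(\mathcal E_m)\le\varepsilon$. Hence
$P(\liminf_m\mathcal E_m)\le\varepsilon$.

Suppose that some $t>0$ outside $\cJ$ satisfies
\begin{equation}\label{bad}
\mu_t((a,b))>0,\qquad T_{t-}<r<r'<T_t,\qquad B_r<a,\qquad B_{r'}>b+\delta .
\end{equation}
Along the dyadic intervals $(p,q]$ containing $t$, the numerator of
$\theta(p,q)$ tends to zero and the denominator has a positive limit. So
$\mathcal E_m$ occurs for all large $m$. As $\varepsilon$ is arbitrary,
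a.s.\ there is no such $t$, for any of the countably many choices of
$a,\delta,r,r'$. The same argument applies after reflecting space.

If the interior of $R_t$ contains a point $z\in\Sigma_t$, then $B$ crosses
$z$ upwards or downwards during $(T_{t-},T_t)$. So \eqref{bad} or its
mirror image holds for some choice of the parameters. This proves the
lemma.
\end{proof}

\begin{lemma}\label{markov}
The process $X_t=B_{T_t}$ is strong Markov in its own right-continuous
filtration $(\cF^X_t)$.
\end{lemma}

\begin{proof}
Let $g$ be $1$-Lipschitz with $|g|\le c$, and let $\mathcal K$ be the set
of all such functions. It is compact for locally uniform convergence. Put
$X^n_t=B_{T^n_t}$. For dyadic $s\le s'$ we have
$E[g(X^n_{s'})\mid X^n_u,u\le s]=g_n(X^n_s)$, where
$g_n=\Pi_{j(s)+1}\cdots\Pi_{j(s')}g\in\mathcal K$. Pass to a subsequence
along which $g_n$ converges, and test against bounded continuous
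functions of finitely many dyadic coordinates up to time $s$. By
\eqref{weak}, $E[g(X_{s'})\mid X_u,u\le s]$ is a function in $\mathcal K$
of $X_s$. Now approximate arbitrary times from the right, and use
compactness again. For all $s,t\ge0$ we obtain
$\gamma_s\in\mathcal K$ with
$E[g(X_{s+t})\mid\cF^X_s]=\gamma_s(X_s)$.

Write $[s]_m=2^{-m}(\lfloor2^ms\rfloor+1)$. For a finite stopping time
$\tau$, the stopping times $\tau_m=[\tau]_m$ take countably many values,
so $E[g(X_{\tau_m+t})\mid\cF^X_{\tau_m}]=\gamma_{\tau_m}(X_{\tau_m})$. By
dominated convergence for reverse martingales, the left side converges
a.s.\ to $E[g(X_{\tau+t})\mid\cF^X_\tau]$. Also
$|\gamma_{\tau_m}(X_{\tau_m})-\gamma_{\tau_m}(X_\tau)|\to0$. So
$\gamma(s,x)=\limsup_m\gamma_{[s]_m}(x)$ has the required property. The
monotone class theorem extends this to bounded Borel $g$.
\end{proof}

\subsection{Sufficiency}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
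The conditions in (a) imply those in (b). Let $X_t=B_{T_t}$. It has the
right marginals by Lemma \ref{embed}, and it is strong Markov by Lemma
\ref{markov}. It remains to show that $X\in\cL$ with $\lambda_X=\lambda$,
and that $X$ is continuous in case (a).

\emph{Where the Brownian path can go.} Let $C_r=\inf\{t:T_t\ge r\}$, so
that $C_r\le t$ if and only if $r\le T_t$. For Borel $F\ge0$,
\[
E\int_0^\infty F(C_r,B_r)1_{\{C_r<\infty\}}\,dr
=\int_\rr\int_{(0,\infty)}F(t,x)\,d_tU(t,x)\,dx .
\]
For $F=1_{(0,t]}\otimes\phi$ this is \eqref{lt} together with the
occupation formula, and the general case follows. Take
$F(t,x)=1_{\{x\notin I_t\}}$. By (B2), a.s.\ $B_r\in I_{C_r}$ for almost
every $r$ with $C_r<\infty$. Now $C_r=t$ on $(T_{t-},T_t]$, the path $B$
is continuous, and $I_t$ is closed. Hence, a.s.,
\begin{equation}\label{inside}
R_t\subset I_t\quad\text{for all $t$ with }T_{t-}<T_t .
\end{equation}

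In case (a) the same argument gives \eqref{inside} with $\Sigma_t$ in
place of $I_t$, and $\cJ$ is empty. Brownian motion is not constant on
any interval, so $R_t$ has interior points whenever $T_{t-}<T_t$. Lemma
\ref{cross} then shows that $T$ has no jumps. Thus $X$ is continuous in
case (a).

\emph{Localization.} Let $H=\inf\{r:|B_r|\ge k\}$ and
$\rho=\rho_k=C_H$. Since $\{\rho\le s\}=\{H\le T_s\}$, the variable
$\rho$ is $\cG_H$-measurable, and it is a stopping time of
$(\cG_{T_s})_{s\ge0}$. Also $\rho_k\uparrow\infty$. Fix $t$ and put
$\beta=T_{t\wedge\rho}$. This is a $(\cG_r)$-stopping time, because
\[
\{\beta<r\}=\{T_t<r\}\cup\bigcup_{q\in\mathbb D}\{H\le T_q<r\}.
\]
We claim that $B^\beta$ is a uniformly integrable martingale.

By Tanaka's formula, Fatou's lemma and \eqref{lt}, $B_\sigma$ is
integrable for every stopping time $\sigma$ that is dominated by some
$T_s$. The martingale $B^{\beta\wedge H}$ is dominated by $k\vee|B_0|$.
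So we must consider $M=B^\beta-B^{\beta\wedge H}$, which vanishes up to
time $H$ and has an integrable terminal value. It vanishes identically
outside $\{H<\beta\}$. On that event
\[
0<\rho\le t,\qquad T_{\rho-}\le H<\beta=T_\rho,\qquad|B_H|=k .
\]
We split $\{H<\beta\}$ into countably many events $A\in\cG_H$ such that
each local martingale $1_AM$ is a uniformly integrable martingale. Summing
the identities $1_AM_r=E[1_AM_\infty\mid\cG_r]$ will prove the claim.

First consider $\rho\notin\cJ$. Let $m(s)$ be the least integer $m>k$
such that each of the half-lines $(k,\infty)$ and $(-\infty,-k)$ either
is $\mu_s$-null or meets $\Sigma_s\cap(-m,m)$. This is a finite Borel
function of $s$. Let $A=\{H<\beta,\ \rho\notin\cJ,\ m(\rho)=m\}$. On $A$
the interval $R_\rho$ meets $[-k,k]$. If it contained a point above $m$,
then \eqref{inside} would give $\mu_\rho((k,\infty))>0$, and a point of
$\Sigma_\rho\cap(k,m)$ would be interior to $R_\rho$. Lemma \ref{cross}
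excludes this, and likewise excludes points below $-m$. So $1_AM$ is
bounded.

Next let $A=\{H<\beta,\ \rho=s\}$ with $s\in\cJ$. For $x>0$ and any
stopping time $\sigma$ with $T_{s-}\le\sigma\le T_s$, Tanaka's formula,
Fatou's lemma and \eqref{lt} give
\[
E(|B_\sigma|-x)^+\le E(|B_{T_{s-}}|-x)^+
+\frac12\sum_{\pm}\big(U(s,\pm x)-U(s-,\pm x)\big).
\]
By (B3) the right side tends to zero as $x\to\infty$, so these variables
$B_\sigma$ are uniformly integrable. On $A$, the value of $M$ at any
stopping time is a difference of two of them. Hence $1_AM$ is of class
(D), and the claim is proved.

\emph{Conclusion.} For $s\le t$, optional sampling gives
$X_{s\wedge\rho}=B_{T_s\wedge\beta}=E[B_\beta\mid\cG_{T_s}]$. So
$X^{\rho_k}$ is a martingale. By uniform integrability and \eqref{lt},
\[
E|X_{t\wedge\rho_k}|=E|B_0|+EL^0_{T_{t\wedge\rho_k}}
\ \longrightarrow\ U(t,0)=E|X_t|+\lambda(t)\qquad(k\to\infty).
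\]
By \eqref{sup}, $X\in\cL$ and $\lambda_X=\lambda$. Proposition
\ref{converse} now represents $X$ as an $h$-transform, which is continuous
in case (a).
\end{proof}

\section{Marginals in and out of the convex order}

Taking $\lambda=0$ in Theorem \ref{main}(a) gives the following.

\begin{corollary}
Integrable laws $(\mu_t)$ are the marginals of a continuous martingale if
and only if, for every $x$, the function
$t\mapsto\int|y-x|\,\mu_t(dy)$ is continuous and nondecreasing, and its
Stieltjes measure is carried by $\{t:x\in\Sigma_t\}$. The martingale can
then be chosen strong Markov.
\end{corollary}

When $\lambda=0$, condition (B2) follows from (B1). Indeed, the mean is
then constant, and if $x\notin I_t$ then $U(t,x)$ equals the distance from
$x$ to the mean, its least possible value. So $U(\cdot,x)$ is constant on
$[0,t]$. If the supports are intervals, (A2) is therefore automatic, and
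we recover the existence part of Lowther's theorem on continuous
martingales.

Once a default is allowed, the convex order is no longer an obstruction.

\begin{corollary}\label{length}
Let $t\mapsto\mu_t$ be a continuous curve in the Wasserstein metric $W_1$,
with finite length $l(t)$ on each $[0,t]$, and let $\Sigma_t=\rr$ for
$t>0$. Let $a$ be continuous and nondecreasing, with $a(0)=0$. Then there
is a continuous strong Markov $h$-transform with marginals $(\mu_t)$ and
default $l+a$.
\end{corollary}

\begin{proof}
The function $|\cdot-x|$ is $1$-Lipschitz, so its integrals against
$\mu_s$ and $\mu_t$ differ by at most $l(t)-l(s)$ for $s<t$. This gives
(A1), and (A2) is trivial.
\end{proof}

\noindent\textbf{Example 2.} Let $\mu_t$ be Gaussian with continuous mean
$m(t)$ and continuous standard deviation $s(t)$, where $s(t)>0$ for
$t>0$. These are the marginals of a continuous $h$-transform if and only
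if $m$ and $s$ have locally finite variation. Sufficiency follows from
Corollary \ref{length}. Conversely, letting $x\to\pm\infty$ in (A1) shows
that $\lambda\mp m$ are nondecreasing, so $m$ and $\lambda$ have locally
finite variation. The function
$w(t)=U(t,m(t))=\lambda(t)+\sqrt{2/\pi}\,s(t)$ satisfies
$w(t')-w(t)\ge-|m(t')-m(t)|$ for $t<t'$. So $w$, and hence $s$, has
locally finite variation too.

For the Brownian marginals, every continuous nondecreasing $\lambda$ with
$\lambda(0)=0$ satisfies (A1) and (A2). Thus infinitely many continuous
strong Markov strict local martingales share these marginals. Among true
martingales, Lowther's uniqueness theorem \cite{L1} leaves only Brownian
motion.

\section{Applications to financial bubbles}

A price process with a bubble is modeled as a nonnegative strict local
martingale $S$ under a pricing measure. Quoted put prices determine its
marginals. Theorem \ref{main} says exactly which quotes are compatible
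with some nonnegative local martingale.

\begin{corollary}\label{puts}
Let $(\mu_t)$ be laws on $[0,\infty)$ with finite means $m(t)$, and let
$\Put(t,K)=\int(K-y)^+\mu_t(dy)$. They are the marginals of a continuous
nonnegative local martingale if and only if $\Put$, in place of $U$,
satisfies \textup{(A1)} and \textup{(A2)}. They are the marginals of a
c\`adl\`ag one if and only if $\Put$ satisfies \textup{(B1)--(B3)}. The
process can be chosen strong Markov, and it is strict if and only if $m$
is not constant.
\end{corollary}

\begin{proof}
The default must be $\lambda(t)=m(0)-m(t)$, and then
$U(t,x)=2\Put(t,x)+m(0)-x$. A right-continuous process with these
marginals is nonnegative.
\end{proof}

Monotonicity of put prices is not enough. The uniform laws on
$[0,2e^{-t}]$ satisfy (B1) and (B3), but not (B2). Exponential laws whose
mean jumps from $2$ to $1$ at time one satisfy (B1) and (B2), but not
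(B3). On the other hand, exponential laws with mean $e^{-t}$ are the
marginals of a continuous local martingale.

Pal and Protter exhibited call prices that rise and fall with the
maturity. At the money we can list all the continuous curves that occur.

\begin{prop}
Let $c$ be continuous on $[0,\infty)$, with $c(0)=0$. There is a strictly
positive continuous local martingale $S$ with $S_0=1$ and
$E(S_t-1)^+=c(t)$ for all $t$ if and only if $c\ge0$ and the positive
variation of $c$ on $[0,t]$ is less than $1$ for every $t$.
\end{prop}

\begin{proof}
Given $S$, we have $c(t)=E(1-S_t)^+-(1-ES_t)$. Both terms are
nondecreasing and start at zero, and the first is less than $1$. This
proves necessity.

Conversely, let $u$ and $v$ be the positive and negative variations of
$c$. They are continuous, $c=u-v$, and $0\le v\le u<1$. Put
$\alpha=(1-u)/2$, and define, with $u,v,\alpha$ evaluated at $t$,
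\[
\Put(t,K)=\begin{cases}
uK^{1+\alpha},&0\le K\le1,\\
K-1+v+(u-v)K^{-\alpha},&K\ge1.
\end{cases}
\]
Both pieces are convex in $K$, and they agree at $K=1$. The slope does not
decrease there, because $u(1+\alpha)+\alpha(u-v)\le u(2-u)\le1$. The
slope is $0$ at the origin and tends to $1$ at infinity. So this is the
put function of a law $\mu_t$ on $(0,\infty)$ with mean $1-v(t)$, and
$\mu_0=\delta_1$.

For fixed $\alpha$ the expression is nondecreasing in $u$ and in $v$. For
fixed $u\ge v$ it is nonincreasing in $\alpha$. Hence (A1) holds.

We check (A2). If $0<K\le1$, then $K\notin\Sigma_t$ only when $u(t)=0$,
and $\Put(\cdot,K)$ vanishes on that initial interval. If $K>1$, then
$K\notin\Sigma_t$ only when $c(t)=0$. Now $\Put(\cdot,K)$ is a smooth
function of $(u,v)$, so its Stieltjes measure is absolutely continuous
with respect to $du+dv=|dc|$. By Banach's indicatrix formula, $|dc|$ does
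not charge a level set of $c$.

Corollary \ref{puts} now provides a continuous nonnegative local
martingale $S$ with these marginals. It is strictly positive, since zero
is absorbing and no $\mu_t$ charges it. Finally,
$E(S_t-1)^+=\Put(t,1)+ES_t-1=u(t)-v(t)=c(t)$.
\end{proof}

So in the presence of a bubble the at-the-money call price can rise and
fall in any continuous pattern, and can even return to zero. The only
constraint is that its accumulated rise stays below the initial price of
the stock.

\begin{thebibliography}{99}

\bibitem{BHS} M.~Beiglb\"ock, M.~Huesmann and F.~Stebegg. Root to
Kellerer. \emph{S\'eminaire de Probabilit\'es XLVIII}, Springer, 2016.

\bibitem{BPS} M.~Beiglb\"ock, G.~Pammer and W.~Schachermayer. From
Bachelier to Dupire via optimal transport. \emph{Finance Stoch.} 26
(2022), 59--84.

\bibitem{CFR} P.~Carr, T.~Fisher and J.~Ruf. On the hedging of options on
exploding exchange rates. \emph{Finance Stoch.} 18 (2014), 115--144.

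\bibitem{CW} R.~V.~Chacon and J.~B.~Walsh. One-dimensional potential
embedding. \emph{S\'eminaire de Probabilit\'es X}, Springer, 1976,
19--23.

\bibitem{Cox} A.~M.~G.~Cox. Extending Chacon--Walsh: minimality and
generalised starting distributions. \emph{S\'eminaire de Probabilit\'es
XLI}, Springer, 2008.

\bibitem{CHO} A.~M.~G.~Cox, Z.~Hou and J.~Ob\l\'oj. Robust pricing and
hedging under trading restrictions and the emergence of local martingale
models. \emph{Finance Stoch.} 20 (2016), 669--704.

\bibitem{DS} F.~Delbaen and W.~Schachermayer. Arbitrage possibilities in
Bessel processes and their relations to local martingales. \emph{Probab.
Theory Related Fields} 102 (1995), 357--366.

\bibitem{ET} E.~Ekstr\"om and J.~Tysk. Dupire's equation for bubbles.
\emph{Int. J. Theor. Appl. Finance} 15 (2012).

\bibitem{ELY} K.~D.~Elworthy, X.-M.~Li and M.~Yor. The importance of
strictly local martingales; applications to radial Ornstein--Uhlenbeck
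processes. \emph{Probab. Theory Related Fields} 115 (1999), 325--355.

\bibitem{Fo} H.~F\"ollmer. The exit measure of a supermartingale.
\emph{Z. Wahrsch. Verw. Gebiete} 21 (1972), 154--166.

\bibitem{Go} J.~Goodman. Simple pure-jump strict local martingales from
continuous-time Markov chains. arXiv:2612.14129, 2026.

\bibitem{KTT} S.~K\"allblad, X.~Tan and N.~Touzi. Optimal Skorokhod
embedding given full marginals and Az\'ema--Yor peacocks. \emph{Ann.
Appl. Probab.} 27 (2017), 686--719.

\bibitem{KKN} C.~Kardaras, D.~Kreher and A.~Nikeghbali. Strict local
martingales and bubbles. \emph{Ann. Appl. Probab.} 25 (2015), 1827--1867.

\bibitem{Ke} H.~G.~Kellerer. Markov-Komposition und eine Anwendung auf
Martingale. \emph{Math. Ann.} 198 (1972), 99--122.

\bibitem{L1} G.~Lowther. Fitting martingales to given marginals.
arXiv:0808.2319, 2008.

\bibitem{L2} G.~Lowther. Limits of one-dimensional diffusions. \emph{Ann.
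Probab.} 37 (2009), 78--106.

\bibitem{Mo} I.~Monroe. On embedding right continuous martingales in
Brownian motion. \emph{Ann. Math. Statist.} 43 (1972), 1293--1311.

\bibitem{PP} S.~Pal and P.~Protter. Analysis of continuous strict local
martingales via $h$-transforms. \emph{Stochastic Process. Appl.} 120
(2010), 1424--1443.

\bibitem{PR} N.~Perkowski and J.~Ruf. Supermartingales as Radon--Nikodym
densities and related measure extensions. \emph{Ann. Probab.} 43 (2015),
3133--3176.

\bibitem{Pr} P.~Protter. \emph{Stochastic Integration and Differential
Equations}, 2nd ed. Springer, 2005.

\end{thebibliography}

\end{document}
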